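\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\P{\mathbb P}
\def\E{\mathbb E}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\HH{\mathcal H}
\def\eps{\varepsilon}
\def\ol{\overline}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Upper deviations for the range of an arbitrary symmetric random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R_n$ be the number of sites visited in $n$ steps by a symmetric random walk in $\Z^d$, $d\ge2$. With no moment assumption, we determine $\log\P(R_n\ge nx)$ for all $n$ and $x$, up to an error which is essentially its square root, and we find its order in terms of the return probabilities. Exact constants follow for all symmetric planar walks attracted to a stable law. We also prove a law of the iterated logarithm that needs no moment assumption.
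\end{abstract}

\section{Introduction}

Consider a random walk $S_n=X_1+\cdots+X_n$ in $\Z^d$, $d\ge2$, with i.i.d.\ symmetric steps whose support generates $\Z^d$. These are our only standing assumptions. Write
\[
R_n=\#\{S_1,\dots,S_n\},\qquad \ol R_n=R_n-\E R_n,
\]
\[
p_k=\P(S_k=0),\qquad \HH(n)=\sum_{k=0}^np_k .
\]
Bass, Chen and Rosen \cite[Theorem 1.1]{BCR} treated planar walks with finite variance. They showed that if $b_n\to\infty$ and $\log b_n=o(\sqrt{\log n})$, then
\begin{equation}\label{bcr}
\frac1{b_n}\log\P\Big(\ol R_n\ge\frac{n}{\HH(n)^2}\big(\HH(n)-\HH([n/b_n])\big)\Big)
\end{equation}
eventually lies between two negative constants. We remove the moment hypothesis altogether, allow deviations of every size, and obtain matching bounds with an error term.

Hamana and Kesten \cite{HK} proved that
\[
\psi(x)=-\lim_{n\to\infty}\frac1n\log\P(R_n\ge nx)
\]
exists, and that on $[0,1]$ it is finite, continuous, convex, nondecreasing, and positive exactly when $x$ exceeds the probability that the walk never returns to $0$. Of course $\psi=0$ on $(-\infty,0]$ and $\psi=\infty$ on $(1,\infty)$. Their theorem concerns a fixed $x$. Our main result says that $\psi$ governs the upper tail all the way down to the scale of typical fluctuations.

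\begin{theorem}\label{T1}
There is a constant $C$, depending only on the law of $X_1$, such that for all $n\ge1$ and $0\le x\le1$, with $b=2+n\psi(x)$,
\[
-C\sqrt b\,(\log b)^{3/2}\le\log\P(R_n\ge nx)+n\psi(x)\le C\sqrt{b\log b}.
\]
\end{theorem}

The error depends on $n$ only through $b$. Thus $\log\P(R_n\ge nx)\sim-n\psi(x)$ whenever the probability tends to zero, however slowly.

The order of $\psi$ can also be found for every walk. Define
\[
V(n)=\sum_{k=0}^n(k+1)^2p_k^2,\qquad
\theta_n=\frac{\sqrt{nV(n)}}{\HH(n)^2},\qquad
x_n(t)=\frac1{\HH(n)}+t\,\frac{\theta_n}n .
\]

\begin{theorem}\label{T2}
Fix $t>0$. There are positive constants $c,C,m_0$ such that $c/m\le\psi(x_m(t))\le C/m$ for $m\ge m_0$, and
\[
e^{-Cn/m}\le\P\big(R_n\ge n\,x_m(t)\big)\le Ce^{-cn/m},\qquad m_0\le m\le n .
\]
Moreover $c\theta_n^2\le\Var R_n\le C\theta_n^2$ for $n\ge m_0$.
\end{theorem}

For a planar walk with finite variance, $\theta_n$ has order $n/\log^2n$, and $n/m$ plays the role of $b_n$ in \eqref{bcr}. When the steps have some regularity we can identify the constants.

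\begin{theorem}\label{T3}
Let $m=m_n$ be integers with $m\to\infty$ and $n/m\to\infty$.

{\rm(a)} Suppose that $d=2$ and that $X_1$ is in the domain of attraction of a nondegenerate stable law of index $\beta\in(4/3,2]$. There is $\Lambda\in(0,\infty)$, depending only on the stable law, such that
\[
\lim_{n\to\infty}\frac mn\log\P\Big(R_n\ge\frac nm\,\E R_m\Big)=-\Lambda .
\]
If $\beta=2$, whether or not the variance is finite, $\Lambda$ is the constant
\begin{equation}\label{L}
L=-\lim_{t\to\infty}t^{-1}\log\P(-2\pi\gamma_1\ge\log t)
\end{equation}
of \cite[Theorem 1.3]{BC}. Here $\gamma_1$ is the renormalized self-intersection local time of standard planar Brownian motion on $[0,1]$.

{\rm(b)} Suppose that $V$ is slowly varying. This holds if $d=2$ and $X_1$ is attracted to a nondegenerate stable law of index $\beta\le4/3$, and it always holds if $d\ge3$. Then for $t>0$
\[
\lim_{n\to\infty}\frac mn\log\P\Big(R_n\ge\frac nm\big(\E R_m+t\sqrt{\Var R_m}\,\big)\Big)=-\frac{t^2}2 .
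\]
\end{theorem}

A special case of part (a) is the equality of constants conjectured in \cite{BCR}.

\begin{corollary}\label{C1}
If $d=2$, $\E|X_1|^2<\infty$, $b_n\to\infty$ and $\log b_n=o(\sqrt{\log n})$, then \eqref{bcr} converges to $-L$.
\end{corollary}

Written in terms of $\psi$, the law of the iterated logarithm has the same form for every walk.

\begin{theorem}\label{T4}
Almost surely,
\[
\limsup_{n\to\infty}\frac{n\,\psi(R_n/n)}{\log\log n}=1 .
\]
\end{theorem}

\begin{remark}
We expect the true error in Theorem \ref{T1} to be $O(\log b)$, but we have not proved this. For simple random walk and $x=1$ the theorem counts self-avoiding walks, and our upper bound is then that of Hammersley and Welsh \cite{HW}, apart from a logarithm. For that special case in the plane, Lu \cite{Lu} has recently announced a subpolynomial error. Our proofs use symmetry in an essential way.
\end{remark}

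Limit laws for $\ol R_n$ are due to Jain and Pruitt \cite{JP} for $d\ge3$, to Le Gall \cite{LG} in the plane, and to Le Gall and Rosen \cite{LR} for walks attracted to stable laws. Up to constants, $\theta_n$ reduces to their normalizations. Laws of the iterated logarithm for several classes of walks are in \cite{JP2,BK,BCR}, and the tails of the non-Gaussian limit laws are studied in \cite{BC,BCRs}; see also \cite{Cbook}. The closest work since \cite{BCR} is that of Popov and Vogel \cite{PV}. For symmetric planar walks with finite variance, they bound the upper tail at levels between the mean and $n$, with different constants in the upper and lower exponents.

Our main tool is Proposition \ref{glue}. It sharpens the approximate subadditivity inequality of \cite{HK}, in which the errors are powers of $n$, to one in which the cost depends only on the probabilities involved. We prove it by applying the unfolding of \cite{HW}, and the renewal structure of bridges \cite{K}, to a coarse skeleton of the walk.

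\section{Moments of the range}

Constants $c,C$ are positive and may change from line to line. They depend only on the law of $X_1$ and on parameters that have been fixed. We write $f\asymp g$ if $cg\le f\le Cg$. Time intervals are sets of integers, $S(I)=\{S_k:k\in I\}$ and $R(I)=\#S(I)$. Put
\[
w_n=\theta_n/n,\qquad p_k(y)=\P(S_k=y),\qquad u_k=p_{2[k/2]} .
\]
By symmetry, $u_k$ is nonincreasing and $p_k(y)\le u_k$.

\begin{lemma}\label{scales}
For $0\le m\le n$,
\begin{equation}\label{mono}
(n+1)^{d/2}u_n\le C(m+1)^{d/2}u_m .
\end{equation}
For $1\le m\le n$,
\begin{equation}\label{theta}
\HH(n)\le\HH(m)+C\log\frac nm,\qquad
c\,\frac mn\,\theta_n\le\theta_m\le C\Big(\frac mn\Big)^{2/5}\theta_n .
\end{equation}
Given $s,t>0$ there is $K$ such that
\begin{equation}\label{levels}
x_n(t)\le x_m(s)\qquad\text{whenever }n\ge Km .
\end{equation}
\end{lemma}

\begin{proof}
The support of $S_2$ generates a lattice of rank $d$, which we identify with $\Z^d$ by a linear map. Let $1-\chi$ be the characteristic function of $S_2$ in these coordinates. Then $0\le\chi\le1$, $\chi(j\xi)\le j^2\chi(\xi)$ for integers $j$, and $\chi(\xi)\ge c|\xi|^2$ on $[-\pi,\pi]^d$ by \cite[P7.5]{Sp}. Fix $a\in(0,\pi)$ with $\chi\le1/2$ on $\{|\xi|\le a\}$. On this ball $e^{-2\chi}\le1-\chi$. So for $j,m\ge1$,
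\begin{align*}
(2\pi)^dp_{4j^2m}&\le\int_{|\xi|\le a/j}e^{-2m\chi(j\xi)}d\xi+\int_{|\xi|>a/j}e^{-2cj^2m|\xi|^2}d\xi\\
&\le Cj^{-d}(p_{2m}+e^{-c'm}).
\end{align*}
Since $p_{2m}^{1/m}\to1$, this is at most $Cj^{-d}p_{2m}$. Monotonicity of $u$ now gives \eqref{mono}.

In particular \eqref{mono} holds with exponent $1$ in place of $d/2$, and $p_k\le C/(k+1)$. This gives the bound on $\HH$, which gives the upper bound on $\theta_m$. Also $V(m)\ge cm^3u_m^2$, so
\begin{equation}\label{V}
V(n)\le V(m)+Cn(mu_m)^2\le C(n/m)V(m).
\end{equation}
This gives the lower bound on $\theta_m$, which says that $w_n\le Cw_m$.

Finally let $n/m$ be large and $k=\lceil\sqrt{mn}\,\rceil$. By \eqref{V} and \eqref{mono},
\[
w_n\le C\sqrt{k/n}\;w_m+C\frac{ku_k}{\HH(k)^2},
\]
\[
\frac1{\HH(m)}-\frac1{\HH(n)}\ge\frac{\sum_{m<j\le k}p_j}{\HH(k)^2}\ge c\log(k/m)\frac{ku_k}{\HH(k)^2}.
\]
Hence $tw_n\le sw_m+1/\HH(m)-1/\HH(n)$ once $n/m$ is large enough. This is \eqref{levels}.
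\end{proof}

As in \cite{BR}, it is convenient to kill the walk at a geometric time. For $n\ge2$ let $z=1-1/n$, and let $\zeta$ be independent of the walk with $\P(\zeta>k)=z^k$, $k\ge0$. Set
\[
G(y)=\sum_{k\ge0}z^kp_k(y),\qquad h(y)=G(y)/G(0),\qquad h_j=\sum_yh(y)^j .
\]
If $T_y\ge0$ is the hitting time of $y$, then $h(y)=\E z^{T_y}=\P(T_y<\zeta)$.

\begin{lemma}\label{geom}
We have $h_1\asymp n/\HH(n)$ and $h_1h_3\asymp\theta_n^2$. For large $n$,
\[
\min_{a\in\R}\E(R_\zeta-a\zeta)^2\asymp\theta_n^2 .
\]
\end{lemma}

\begin{proof}
We have $h_1=n/G(0)$, and $G(0)\asymp\HH(n)$ because $p_k\le C/(k+1)$. For the second assertion we need $\sum_yG(y)^3\asymp V(n)$. Let $f_k=(k+1)z^ku_k$. By the Cauchy--Schwarz and Hardy inequalities and \eqref{mono},
\[
\sum_yG(y)^3\le6\sum_{i\le j\le k}z^{j+k}u_ju_k
=6\sum_k\frac{f_k}{k+1}\sum_{j\le k}f_j\le12\sum_kf_k^2\le CV(n).
\]
Conversely, let $g_j(y)=\sum_{2^j\le k<2^{j+1}}p_k(y)$. Then
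\[
\sum_yg_j(y)^3\ge\|g_j\|_2^4/\|g_j\|_1\ge c\,8^ju_{2^{j+2}}^2 .
\]
Since $G^3\ge c\sum_{2^j\le n}g_j^3$ and $G(0)\ge1$, we get $\sum_yG(y)^3\ge cV(n)$.

In the rest of the proof we may replace $R_k$ by $\#\{S_0,\dots,S_{k-1}\}$, which has the same law. For $y\ne y'$ the strong Markov property gives
\[
h(y)+h(y')=\big(1+h(y-y')\big)\,\P(T_y\wedge T_{y'}<\zeta).
\]
Therefore
\[
\P(T_y\vee T_{y'}<\zeta)=\big(h(y)+h(y')\big)\frac{h(y-y')}{1+h(y-y')},
\]
and this also holds for $y=y'$. With $\tilde h=\sum_yh(y)^3/(1+h(y))$, summation gives
\[
\E R_\zeta^2=2h_1(h_1-h_2+\tilde h).
\]
Next, $\E(\zeta;T_y<\zeta)=nh(y)+z\partial_zh(y)$. We sum over $y$, using $h_1=1/((1-z)G(0))$ and $\sum_yG(y)^2=G(0)+z\partial_zG(0)$. The result is $\E(\zeta R_\zeta)=n(2h_1-h_2)$. As $\E\zeta^2=2n^2-n$,
\begin{equation}\label{exact}
\min_a\E(R_\zeta-a\zeta)^2=2h_1\tilde h-\frac{h_2^2}2-\frac{(2h_1-h_2)^2}{4n-2}.
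\end{equation}
This is at most $2h_1h_3$.

For the lower bound, note that $2\tilde h\ge h_3$. By Cauchy--Schwarz, $h_2\le1+\sqrt{h_1(h_3-1)}$, so $h_2^2/2\le\frac32+\frac34h_1(h_3-1)$. Since $G(0)\ge1+z^2p_2$, the last fraction in \eqref{exact} is at most $(1-c)h_1$ for large $n$. So \eqref{exact} is at least $\frac14h_1(h_3-1)+ch_1-\frac32$. As $h_1\to\infty$, this is at least $c'h_1h_3$.
\end{proof}

Let $\tau$ be the first return time to $0$, and put
\[
q_n=\P(\tau>n),\qquad\rho_n=\E R_n=\sum_{k=0}^{n-1}q_k,\qquad D(n)=\E(\tau;\tau\le n)=\rho_n-nq_n .
\]
The last exit decomposition gives $\sum_{k=0}^np_kq_{n-k}=1$, and hence $\sum_{k=0}^{n-1}p_k\rho_{n-k}=n$. Thus
\begin{equation}\label{mean}
q_n\le1/\HH(n)\le\rho_n/n .
\end{equation}
Let $J_{\ell,n}=\#(S[0,\ell]\cap S'[0,n])$, where $S'$ is an independent copy of $S$. If $I$ and $I'$ are adjacent intervals of lengths at most $\ell$ and $n$, time reversal shows that $\#(S(I)\cap S(I'))$ is stochastically dominated by $J_{\ell,n}$.

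\begin{lemma}\label{moments}
For $1\le\ell\le n$ and integers $r\ge1$,
\begin{gather}
\|J_{\ell,n}\|_r\le Cr^2(\ell/n)^{2/5}\theta_n,\label{J}\\
0\le\rho_\ell-\ell q_n\le C(\ell/n)^{2/5}\theta_n,\label{D}\\
\|\ol R_n\|_r\le Cr^9\theta_n .\label{Rr}
\end{gather}
In particular $D(n)\le C\theta_n$ and $\rho_n/n\le x_n(C)$.
\end{lemma}

\begin{proof}
Let $\phi_n(y)=\P(T_y\le n)$, so that $\phi_n\le4h$ for $n\ge2$. As in \cite{LR}, ordering the hitting times gives
\[
\P(y_1,\dots,y_r\in S[0,n])\le\sum_\pi\prod_{i=1}^r\phi_n(y_{\pi(i)}-y_{\pi(i-1)}),
\]
where $\pi$ runs over permutations and $y_{\pi(0)}=0$. H\"older's inequality on $(\Z^d)^r$ yields
\begin{equation}\label{holder}
\E J_{\ell,n}^r\le(r!)^2\big(\|\phi_\ell\|_a\|\phi_n\|_{a'}\big)^r,\qquad 1/a+1/a'=1 .
\end{equation}
Take $a=3/2$. By interpolation and Lemma \ref{geom},
\[
\|\phi_\ell\|_{3/2}\|\phi_n\|_3\le\|\phi_\ell\|_1^{1/2}\|\phi_n\|_3^{3/2}\le C\Big(\frac{\ell\,\HH(n)}{n\,\HH(\ell)}\Big)^{1/2}\theta_n .
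\]
With \eqref{theta} this proves \eqref{J}. Then \eqref{D} follows from
$0\le\rho_\ell-\ell q_n\le\rho_\ell+\rho_n-\rho_{n+\ell}\le\E J_{\ell,n}$.

Let $\sigma_k=\|\ol R_k\|_2$. Lemma \ref{geom} gives $\E\sigma_\zeta^2\le C\theta_n^2$, so $n^{-1}\sum_{k\le n}\sigma_k\le C\theta_n$. By \eqref{J}, $\sigma_n\le\sigma_k+\sigma_{n-k}+C\theta_n$ for $0<k<n$. Averaging over $k$ gives $\sigma_n\le C\theta_n$.

Now let $r\ge4$ and $A_N=\max_{n\le N}\|\ol R_n\|_r/\theta_n$. We use Rosenthal's inequality for independent centered variables in the form (see \cite{JSZ})
\[
\Big\|\sum Y_i\Big\|_r\le Cr\Big\{\Big(\sum\E Y_i^2\Big)^{1/2}+\Big(\sum\E|Y_i|^r\Big)^{1/r}\Big\}.
\]
For $j\le n\le N$, cut $(0,n]$ into $j$ blocks of length at most $2n/j$. Then $R_n$ is the sum of the ranges of the blocks, minus the overlap of each block with its past. Hence
\[
\|\ol R_n\|_r/\theta_n\le Cr\sqrt j+C_1rj^{1/4-2/5}A_N+Cjr^2,
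\]
where we may assume $C_1\ge1$. For $n<j$ the left side is at most $Cj$. Taking $j=\lceil(2C_1r)^7\rceil$ gives $A_N\le A_N/2+Cr^9$, which proves \eqref{Rr}.
\end{proof}

We next show that every short stretch of the path contributes sites at nearly the same rate. Given $n$ and an interval $I\subset(0,2n]$, let
\[
R^\circ(I)=\#\big(S(I)\setminus S((0,2n]\setminus I)\big).
\]
For $1\le\ell\le n$ define
\[
Z_{\ell,n}=\max_{I\subset(0,2n],\ |I|\le\ell}\ \max\big\{R(I)-|I|q_n,\ |I|q_n-R^\circ(I)\big\}.
\]

\begin{lemma}\label{window}
For integers $r\ge4$,
\begin{equation}\label{Z}
\|Z_{\ell,n}\|_r\le Cr^9(\ell/n)^{1/7}\theta_n .
\end{equation}
Moreover, for all $n\ge1$ and $t\ge0$,
\begin{equation}\label{chernoff}
n\psi(q_n+tw_n)\ge ct-C .
\end{equation}
\end{lemma}

\begin{proof}
For a fixed interval $I$ of length $k\le n$, Lemma \ref{moments} and \eqref{theta} show that $|R(I)-kq_n|+R(I)-R^\circ(I)$ has $L^r$ norm at most $Cr^9(k/n)^{2/5}\theta_n$. Over disjoint intervals $R$ is subadditive and $R^\circ$ is superadditive. Every interval is a disjoint union of dyadic intervals, at most two of each length. Therefore
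\[
\|Z_{\ell,n}\|_r\le Cr^9\theta_n\sum_{2^j\le\ell}(2n/2^j)^{1/4}(2^j/n)^{2/5},
\]
and \eqref{Z} follows.

For \eqref{chernoff} we use a stopping argument like the one in \cite[Lemma 3]{Cb}. Choose $K$ so that $\P(Z_{n,n}\ge K\theta_n)\le1/2$ and $K\theta_n\ge1$ for all $n$. The process $R_k-kq_n$ is subadditive, and it is at most $2K\theta_n$ when it first reaches $K\theta_n$. By the strong Markov property,
\[
\P\Big(\max_{k\le n}(R_k-kq_n)>2jK\theta_n\Big)\le2^{-j}.
\]
So $\E\exp\{c(R_n-nq_n)/\theta_n\}\le C$. Subadditivity and Chebyshev's inequality give $\P(R_{jn}\ge j(nq_n+t\theta_n))\le(Ce^{-ct})^j$. Now let $j\to\infty$.
\end{proof}

\begin{lemma}\label{nondeg}
There are $c,K>0$ such that for every large $n$ there exists $k\in[cn,Kn]$ with
\begin{equation}\label{good}
\P(R_k\ge kq_k+c\theta_k)\ge c .
\end{equation}
\end{lemma}

\begin{proof}
Let $Y_k=R_k-kq_k$. Then $\E Y_k=D(k)\ge0$ and $\|Y_k\|_4\le C\theta_k$. Let $N=Kn$ with $K$ an integer. For $k>N$ we have $q_N-q_k\le D(k)/N$, so $\|R_k-kq_N\|_2\le C(k/n)^2\theta_n$. The event $\{\zeta>N\}$ therefore contributes at most $C\theta_n^2\,\E((\zeta/n)^4;\zeta>Kn)$ to $\E(R_\zeta-\zeta q_N)^2$.

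Fix $K$ large. Lemma \ref{geom} then provides $j\le N$ with $\|R_j-jq_N\|_2\ge c\theta_n$. Since $j(q_j-q_N)\le D(N)\le\|Y_N\|_2$, one of $k=j$, $k=N$ satisfies $\|Y_k\|_2\ge c\theta_n/2$. By \eqref{theta} this forces $k\ge cn$ and $\theta_k\asymp\theta_n$. Finally
\[
\E Y_k^+\ge\tfrac12\E|Y_k|\ge\tfrac12\|Y_k\|_2^3/\|Y_k\|_4^2\ge c\theta_k ,
\]
and the Paley--Zygmund inequality gives \eqref{good}.
\end{proof}

\section{Unfolding}

For real $k$ and $T\ge3$ write
\[
F_n(k)=-\log\P(R_n\ge k),\qquad\eta(T)=\sqrt{T\log T},\qquad
\eps_n(T)=\frac{\theta_n}T\,1_{\{n>T^{100}\}} .
\]
We denote the $i$th coordinate of $y$ by $y^{(i)}$, and set $c_0=\P(X_1^{(1)}>0)>0$. Note that $\P(R_n=n)\ge c_0^n$. Below, ``$T$ large'' means that $T$ exceeds a constant depending only on the law of $X_1$.

\begin{proposition}\label{glue}
Let $T$ be large, $n_1,n_2\ge1$ and $n=n_1+n_2$. If $F_{n_1}(k_1)+F_{n_2}(k_2)\le T$, then
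\[
F_n\big(k_1+k_2-\eps_n(T)\big)\le F_{n_1}(k_1)+F_{n_2}(k_2)+C\eta(T).
\]
\end{proposition}

To break ties, we give each step an independent standard normal variable as a last coordinate. Steps then lie in $\Z^d\times\R$, which we order lexicographically. The range still counts sites of $\Z^d$. A \emph{word} $\omega$ is a finite sequence of steps. Its length is $|\omega|$, and $R(\omega)$ is the value of $R_{|\omega|}$ on it. Let $\mu$ be the measure on words whose restriction to length $k$ is the law of the first $k$ steps. We ignore $\mu$-null sets.

Fix integers $\ell,\delta\ge1$. A \emph{cell} is a word that ends at the first time $k$ for which $k=\ell$ or $|S_k^{(1)}|\ge\delta$. A \emph{chain} is a concatenation of finitely many cells, possibly none. Every word is uniquely a chain followed by an incomplete cell of length less than $\ell$. On chains of $j$ cells, $\mu$ is the law of $j$ i.i.d.\ cells. Negating all the steps of a cell gives a cell and preserves $\mu$.

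The \emph{skeleton} $0=s_0,s_1,\dots,s_j$ of a chain consists of the positions in $\Z^d\times\R$ at the ends of its cells. A nonempty chain is a \emph{bridge} if the minimum of its skeleton is $s_0$ and the maximum is $s_j$. We call $s_j$ its \emph{height}. A concatenation of bridges is a bridge. A \emph{cut point} of a bridge is an index at which it splits into two bridges.

The Sparre Andersen theorem \cite[Chapter XII]{Fe} says that a real walk with continuous symmetric steps stays positive for $j$ steps with probability $\binom{2j}j4^{-j}\le(j+1)^{-1/2}$. The same holds for the skeleton: apply the theorem to its image under $y\mapsto\sum_ia^iy^{(i)}$ and let $a\downarrow0$. Using the first $[j/2]$ cells, and the last $[j/2]$ in reverse order, we obtain
\begin{equation}\label{SA}
\mu(\text{bridges with $j$ cells})\le2/j .
\end{equation}

We recall the decomposition of \cite{HW}. Take the part of a chain between the minimum and the maximum of its skeleton. If this part ends at the maximum, cut next at the minimum of the remaining skeleton, then at the maximum of what remains, and so on. If it ends at the minimum, exchange the two roles. Proceed in the same way backwards from its beginning. The pieces go alternately up and down. Negating the downward ones gives the \emph{bridges of the chain}. Their heights strictly increase up to the highest one and strictly decrease afterwards.

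\begin{lemma}\label{count}
Let $T$ be large and $c_1=c_0^2/16$. Let $\mathcal E_1,\mathcal E_2$ be sets of chains with at most $T^{101}$ cells, not both containing the empty chain, and suppose that
\[
\varpi:=\mu(\mathcal E_1)\mu(\mathcal E_2)\ge e^{-2T}.
\]
Let $\mathcal Q$ either consist of the empty word alone, or be a set of two-cell bridges with $\mu(\mathcal Q)\ge c_1$. Let $\mathcal W$ be the set of words
\[
B_1Q_1B_2Q_2\cdots B_NQ_N,\qquad1\le N\le T,\quad Q_i\in\mathcal Q,
\]
where $B_1,\dots,B_N$ lists, in any order, all the bridges of some $\omega_1\in\mathcal E_1$ together with all those of some $\omega_2\in\mathcal E_2$. Then the walk begins with a word of $\mathcal W$ with probability at least $\varpi e^{-C\eta(T)}$. The constants do not depend on $\ell$ or $\delta$.
\end{lemma}

\begin{proof}
Let $U=2+2\log(4T^{101})$. By \eqref{SA}, the bridges with at most $4T^{101}$ cells have total mass at most $U$. They include the words of $\mathcal W$.

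For every $N\ge1$ let $\mathcal B_N$ be the set of lists $(B_1,\dots,B_N)$ obtained from pairs $(\omega_1,\omega_2)$ as above. A pair and an ordering of its bridges can be recovered from the list and two bits for each bridge. The first bit says which chain the bridge belongs to. For the highest bridge of a chain, the second bit gives its sign. For any other bridge, it says whether the bridge precedes or follows the highest one. Since permuting and negating steps preserves $\mu$,
\begin{equation}\label{c1}
\varpi\le\sum_{N\ge1}\frac{4^N}{N!}\,\mu^{\otimes N}(\mathcal B_N).
\end{equation}
As $\mu^{\otimes N}(\mathcal B_N)\le U^N$, the terms with $N>T$ add up to at most $e^{-3T}$.

Let $\kappa$ denote the number of cut points of a bridge. A representation of a word as $B_1Q_1\cdots B_NQ_N$ is determined by the starting indices of $B_2,\dots,B_N$, and these are cut points. So for $N\le T$,
\[
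c_1^N\mu^{\otimes N}(\mathcal B_N)\le\int_{\mathcal W}\binom\kappa{N-1}d\mu .
\]
Insert this in \eqref{c1} and use $\sum_jy^j/(j!)^2\le e^{2\sqrt y}$ to get
\begin{equation}\label{c2}
\varpi\le C_2\int_{\mathcal W}e^{C_2\sqrt\kappa}\,d\mu .
\end{equation}

Splitting a bridge at $j$ cut points produces $j+1$ bridges, so $\int_{\mathcal W}\binom\kappa j\,d\mu\le U^{j+1}$. Consequently
\[
\int_{\mathcal W}e^{\kappa/(4U)}d\mu\le\int_{\mathcal W}\Big(1+\frac1{2U}\Big)^\kappa d\mu\le2U .
\]
Since $C_2\sqrt\kappa\le\kappa/(8U)+2C_2^2U$, the set $\{\kappa>32TU\}$ contributes at most $2C_2Ue^{2C_2^2U-4T}\le\varpi/2$ to the right side of \eqref{c2}. It follows that $\mu(\mathcal W)\ge\varpi e^{-C\eta(T)}$.

For some $j$, the words of $\mathcal W$ with exactly $j$ cells have mass at least $\mu(\mathcal W)/(4T^{101})$. That mass is the probability that the first $j$ cells of the walk form a word of $\mathcal W$.
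\end{proof}

\begin{proof}[Proof of Proposition \ref{glue}]
Suppose first that $n\le T^{100}$. If $n=2$, then $k_1,k_2\le1$ and the claim is clear. For $n\ge3$ take $\ell=1$, so that cells are single steps, and let $\mathcal Q$ consist of the empty word. Put $R^*(\omega)=\#\{S_0,\dots,S_{|\omega|}\}-1$. This is subadditive and invariant under negation. It is additive on bridges, because two consecutive bridges share only the site where they meet.

Let $\mathcal E_i$ be the set of words of length $n_i-1$ with $R^*\ge k_i-1$. Its mass is $\P(R_{n_i}\ge k_i)$. Each word of $\mathcal W$ is then a bridge of length $n-2$ with $R^*\ge k_1+k_2-2$. If the next step has positive first coordinate, it reaches a new site, and then $\#\{S_0,\dots,S_{n-1}\}\ge k_1+k_2$. Lemma \ref{count} finishes this case.

Now suppose that $n>T^{100}$. Let
\[
\ell=[n/T^{100}],\qquad\Delta=\theta_n/T^3,\qquad Z=Z_{2\ell,n}.
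\]
With $r=\lceil3T\rceil$, \eqref{Z} gives $\|Z\|_r\le\Delta/e$. Hence
\begin{equation}\label{bad}
\P(Z>\Delta)\le e^{-3T}.
\end{equation}
Let $\delta$ be the largest integer with $\P(\max_{k\le\ell}|S^{(1)}_k|\ge\delta)\ge c_0/2$. Then $\delta\ge1$. By symmetry, the first coordinate increases by at least $\delta$ over a cell with probability at least $c_0/4$. Let $\mathcal Q$ be the set of concatenations of two such cells. By the strong Markov property,
\[
c_0\,\P\Big(\max_{k<\ell}|S^{(1)}_k|\ge\delta\Big)\le\P\Big(\max_{k\le\ell}|S^{(1)}_k|\ge\delta+1\Big)<c_0/2 .
\]
So a cell has length $\ell$ with probability at least $1/2$. Since $n/\ell\le2T^{100}$, a binomial estimate shows that the probability of completing more than $T^{101}$ cells by time $n$ is at most $e^{-3T}$.

Let $\mathcal E_i$ be the set of chains $\omega$ with at most $T^{101}$ cells such that
\[
n_i-\ell<|\omega|\le n_i,\qquad R(\omega)\ge k_i-(n_i-|\omega|)q_n-\Delta .
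\]
Since $n\ge2\ell$, they do not both contain the empty chain. Discarding the incomplete cell at time $n_i$ shows that
\[
\mu(\mathcal E_i)\ge\P(R_{n_i}\ge k_i)-2e^{-3T}\ge\tfrac12\P(R_{n_i}\ge k_i).
\]
By Lemma \ref{count} and \eqref{bad}, with probability at least
\[
\exp\{-F_{n_1}(k_1)-F_{n_2}(k_2)-C\eta(T)\}
\]
the walk begins with a word $B_1Q_1\cdots B_NQ_N$ of $\mathcal W$ and satisfies $Z\le\Delta$. It remains to bound $R_n$ on this event.

Let $a_i\le a_i'$ be the first coordinates of the walk at the beginning and the end of $B_i$. Throughout $B_i$ the first coordinate lies in $(a_i-\delta,a_i'+\delta)$. The word $Q_i$ ensures that $a_{i+1}\ge a_i'+2\delta$. So the $B_i$ visit disjoint sets of sites.

Let $n'=\sum|B_i|$ and $n''=n'+\sum|Q_i|$. Then $n-2\ell<n''\le n+2N\ell\le2n$. By subadditivity and the definition of $\mathcal E_i$,
\[
\sum_iR(B_i)\ge k_1+k_2-(n-n')q_n-2\Delta .
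\]
Since $Z\le\Delta$, each $Q_i$ visits at least $|Q_i|q_n-\Delta$ sites that are not visited during the rest of $(0,2n]$. Therefore
\[
R_{n''}\ge k_1+k_2+(n''-n)q_n-(N+2)\Delta .
\]
If $n''\le n$, we use the lower bound on $R^\circ((n'',n])$. If $n''>n$, we cut $(n,n'']$ into at most $N$ intervals of length at most $2\ell$ and use the upper bound on their ranges. In both cases $R_n\ge R_{n''}+(n-n'')q_n-N\Delta$. Hence
\[
R_n\ge k_1+k_2-(2T+2)\Delta\ge k_1+k_2-\eps_n(T).\qedhere
\]
\end{proof}

\section{Upper deviations for $R_n$}

Write $\Psi_n(k)=n\psi(k/n)$. Note that $\eps_n(T)$ is nonincreasing in $T$, and that $\eps_m(T)\le C\eps_n(T)$ for $m\le n$.

\begin{lemma}\label{double}
If $T$ is large and $F_n(k)\le T$, then
\[
\Psi_n\big(k-C\eps_n(T)\big)\le F_n(k)+C\eta(T).
\]
\end{lemma}

\begin{proof}
Set $k_0=k$, $k_{i+1}=2k_i-\eps_{2^{i+1}n}(2^{i+2}T)$ and $f_i=2^{-i}F_{2^in}(k_i)$. As long as $f_i\le2T$, Proposition \ref{glue} gives $f_{i+1}\le f_i+C2^{-i}\eta(2^{i+2}T)$. These errors sum to at most $C\eta(T)\le T$. By induction, $f_i\le F_n(k)+C\eta(T)$ for all $i$. By \eqref{theta}, $\eps_{2^{i+1}n}(2^{i+2}T)\le C\eps_n(T)$, so $2^{-i}k_i\ge k-C\eps_n(T)$. Let $i\to\infty$.
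\end{proof}

\begin{lemma}\label{order}
For fixed $t>0$ and all large $n$ we have $\psi(x_n(t))\asymp1/n$. There is also a constant $b_0$ such that, whenever $b_0\le\Psi_n(k)\le n/b_0$ and $|y|\le\theta_n/b_0$,
\begin{equation}\label{lip}
|\Psi_n(k+y)-\Psi_n(k)|\le C\,\Psi_n(k)\,|y|/\theta_n .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{chernoff} and \eqref{mean} there is $t_0$ with $\psi(x_N(t_0))\ge1/N$ for all $N$. By \eqref{levels}, $x_n(t)\ge x_{Kn}(t_0)$ for a fixed integer $K$. This gives the lower bound.

For the upper bound, let $k$ satisfy \eqref{good}. Lemma \ref{double}, with $T$ a large constant, gives $\psi(q_k+c_2w_k)\le C/k$ for some $c_2>0$. For $N=jk$ we have $w_N\le Cw_k$ and
\[
1/\HH(N)\le\rho_N/N\le q_k+D(k)/N\le q_k+Cw_k/j .
\]
So we can fix $j$ large and $s>0$ small with $x_{jk}(s)\le q_k+c_2w_k$. By \eqref{levels} there is $K$ such that $\psi(x_n(t))\le C/k$ for $n\ge Kjk$. For large $n$, Lemma \ref{nondeg} supplies such a $k$ with $k\ge cn$.

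To prove \eqref{lip}, let $x=k/n$. If $b_0$ is large, the first assertion provides a large integer $m\le n$ with $m\asymp1/\psi(x)$ and $\psi(x_m(1))>\psi(x)$. Then $x<x_m(1)$, and since $w_m\ge cw_n$,
\[
\psi(x+cw_n)\le\psi(x_m(2))\le C\psi(x).
\]
As $\psi$ is convex and nondecreasing, \eqref{lip} follows.
\end{proof}

The function $F_n$ need not be convex, so the lower bound on the probability takes a further argument. We construct the path one half at a time.

\begin{lemma}\label{half}
Let $T$ be large, $n\ge2$, $a=[n/2]$ and $a'=n-a$. If $\Psi_n(k)\le T$, there are $k_1,k'$ with
\[
k_1+k'\ge k-C\eps_n(T),\qquad F_a(k_1)+\Psi_{a'}(k')\le\Psi_n(k)+C\eta(T).
\]
\end{lemma}

\begin{proof}
Let $\check F$ be the greatest convex minorant of $F_a$ on $(-\infty,a]$. Since $F_a(y)=F_a(\lceil y\rceil)$ and $F_a=0$ on $(-\infty,1]$, the function $\check F$ is nondecreasing and piecewise affine. It agrees with $F_a$ on $(-\infty,1]$, at its vertices, and at $a$. We claim that for $y\le a$,
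\begin{gather}
(1-1/T)\check F(y)\le\Psi_a(y)+\log T,\label{h1}\\
\Psi_a\big(y-C\eps_a(T)\big)\le\big(1+C\eta(T)/T\big)\check F(y)+C\eta(T).\label{h2}
\end{gather}

We have $\P(F_a(R_a)\ge t)\le e^{-t}$, so $\E\exp\{(1-1/T)F_a(R_a)\}\le T$. Let $R^{(1)},\dots,R^{(j)}$ be the ranges of $j$ successive blocks of length $a$. If $R_{ja}\ge jy$, then $\sum_iF_a(R^{(i)})\ge j\check F(y)$ by subadditivity and Jensen's inequality. Applying Chebyshev's inequality and letting $j\to\infty$ proves \eqref{h1}.

Next apply Lemma \ref{double} with $T'=\max(T,F_a(y))$ in place of $T$. Since $\eta(T')\le T'\eta(T)/T$, this gives \eqref{h2} with $F_a$ in place of $\check F$. The left side is convex in $y$, so \eqref{h2} itself follows.

Now let $y=ka/n\le a$. Write $y=\lambda k_1+(1-\lambda)k_2$, where $1/2\le\lambda\le1$, $\check F(k_1)=F_a(k_1)$, and $\check F$ is affine between $k_1$ and $k_2$. We allow $k_1=k_2$. Define $y'$ by $y=(a/n)k_1+(a'/n)y'$. Since $a/n\le\lambda$, the point $y'$ lies between $k_1$ and $k_2$. By \eqref{h1},
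\[
F_a(k_1)+\frac{a'}a\check F(y')=\frac na\check F(y)\le\Psi_n(k)+C\log T .
\]
In particular $\check F(y')\le2T$. Set $k'=(a'/a)(y'-C\eps_a(T))$, with $C$ as in \eqref{h2}. Then $\Psi_{a'}(k')\le(a'/a)\check F(y')+C\eta(T)$. Since $k_1+(a'/a)y'=k$, both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
In this proof write $b=n\psi(x)$. It suffices to treat $b\ge b_1$, where $b_1$ is a large constant. Indeed, for $b<b_1$ the upper bound is trivial. The lower bound then follows by increasing $x$ until $b=b_1$, or from $\P(R_n=n)\ge c_0^n$ if $n\psi(1)<b_1$.

For the upper bound we may assume that $F_n(nx)\le b$. Apply Lemma \ref{double} with $T=b$. Either $\eps_n(b)=0$, or $n>b^{100}$ and \eqref{lip} applies. In both cases $\Psi_n(nx-C\eps_n(b))\ge b-C'$. Hence $F_n(nx)\ge b-C\eta(b)$.

For the lower bound let $T=4b$, and suppose that $\Psi_n(k)\le T/2$. Put $n_0=n$, $n_i=\lceil n_{i-1}/2\rceil$ and $a_i=n_{i-1}-n_i$. Let $s$ be the first index with $n_s\le\max(1,n/T^{100})$, so that $s\le C\log T$. Applying Lemma \ref{half} $s$ times, we find $k_1,\dots,k_s,k^*$ with
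\begin{gather*}
k_1+\dots+k_s+k^*\ge k-Cs\,\eps_n(T),\\
\sum_{i=1}^sF_{a_i}(k_i)+\Psi_{n_s}(k^*)\le\Psi_n(k)+Cs\,\eta(T).
\end{gather*}
The hypothesis of the lemma holds at each stage because $\eta(T)\log T=o(T)$.

We claim that $F_{n_s}(k^*-\eps_n(T))\le\log2$. If $n_s=1$, this holds because $k^*\le1$. Otherwise $2\le n_s\le n/T^{100}$, and \eqref{chernoff} gives $k^*\le\rho_{n_s}+CT\theta_{n_s}$. By \eqref{theta}, $\eps_n(T)\ge cT^{39}\theta_{n_s}$. The claim now follows from \eqref{Rr} and Chebyshev's inequality.

Join the $s+1$ pieces by $s$ applications of Proposition \ref{glue}, whose hypothesis holds for the same reason as before. We obtain
\[
F_n\big(k-C_3\eps_n(T)\log T\big)\le\Psi_n(k)+C\eta(T)\log T .
\]
Choose $k=nx+C_3\eps_n(T)\log T$. Either $k=nx$, or $n>T^{100}$ and \eqref{lip} applies. In both cases $\Psi_n(k)\le b+C\log b\le T/2$. Thus $F_n(nx)\le b+C\sqrt b\,(\log b)^{3/2}$.
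\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The estimate for $\psi$ is in Lemma \ref{order}. The probability bounds then follow from Theorem \ref{T1}. The upper bound on the variance is \eqref{Rr}. Since $\rho_n/n+w_n\le x_n(C)$, the case $m=n$ gives $\P(\ol R_n\ge\theta_n)\ge c$ for large $n$. Hence $\Var R_n\ge c\theta_n^2$.
\end{proof}

\section{Exact constants}

Because the error in Theorem \ref{T1} depends only on $b$, a limit law for $\ol R_n$ is enough to determine the asymptotics of $\psi$.

Suppose that $d=2$ and that $S_n/a_n$ converges in law to a nondegenerate stable distribution of index $\beta$ with density $g$. Then $a_n$ is regularly varying with index $1/\beta$. Put
\[
v_n=\frac{g(0)\,n^2}{a_n^2\,\HH(n)^2}.
\]
We use two known results. The first is the local limit theorem
\begin{equation}\label{llt}
p_{2k}+p_{2k+1}\sim2g(0)/a_{2k}^2;
\end{equation}
see \cite[Section 2]{LR}. The second is that for $4/3<\beta\le2$,
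\begin{equation}\label{clt}
\ol R_n/v_n\ \stackrel{d}{\longrightarrow}\ Y=-\gamma/g(0),
\end{equation}
where $\gamma$ is the renormalized self-intersection local time of the limiting stable process on $[0,1]$; see \cite[Section 6]{LR}, and \cite{Ba} for a functional version. For $\beta=2$, a linear change of variables shows that $Y$ has the law of $-2\pi\gamma_1$.

\begin{proof}[Proof of Theorem \ref{T3}]
(a) By \eqref{theta}, $\HH$ is slowly varying. So $v_n$ is regularly varying with index $\alpha=2-2/\beta\in(1/2,1]$, and \eqref{llt} gives $\theta_n\asymp v_n$. Differentiating $1-\E z^\tau=(\sum_kp_kz^k)^{-1}$ gives
\[
\sum_kk\,\P(\tau=k)z^k=\Big(\sum_kkp_kz^k\Big)\Big(\sum_kp_kz^k\Big)^{-2}.
\]
By \eqref{llt} and Karamata's Tauberian theorem, $D(n)\sim v_n/\alpha$. For fixed $t>1$ and $N=[tm]$, it follows that
\begin{equation}\label{shift}
\frac{\rho_m}m-\frac{\rho_N}N=\sum_{k=m}^{N-1}\frac{D(k)}{k(k+1)}\sim y(t)\frac{v_N}N,
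\qquad y(t)=\frac1\alpha\int_{1/t}^1s^{\alpha-2}ds .
\end{equation}

Let $\lambda_m=m\psi(\rho_m/m)$. Since $y(t)\to\infty$, \eqref{shift} and \eqref{mean} show that $x_N(1)\le\rho_m/m\le x_m(C)$ for a fixed large $t$ and all large $m$. By Lemma \ref{order}, $\lambda_m\asymp1$.

Now take any $t\ge2$ such that $y(t)$ is not an atom of $Y$. By \eqref{clt} and \eqref{shift}, $\P(R_N\ge N\rho_m/m)\to\P(Y\ge y(t))$. Also $N\psi(\rho_m/m)=t\lambda_m+o(1)$. So Theorem \ref{T1} gives
\[
\limsup_{m\to\infty}\Big|\lambda_m+\frac1t\log\P(Y\ge y(t))\Big|\le\frac{C(\log t)^{3/2}}{\sqrt t},
\]
with $C$ independent of $t$. Letting $t\to\infty$ shows that $\lambda_m$ has a limit $\Lambda\in(0,\infty)$, and that
\[
\log\P(Y\ge y(t))=-\Lambda t+O\big(\sqrt t\,(\log t)^{3/2}\big).
\]
Thus $\Lambda$ depends only on the stable law. For $\beta=2$ we have $y(t)=\log t$, so $\Lambda=L$ by \eqref{L}. Finally $n\psi(\rho_m/m)\sim\Lambda n/m\to\infty$, and Theorem \ref{T1} gives (a).

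\medskip
(b) We first check the two examples. If $d=2$ and $\beta\le4/3$, then $k^2a_k^{-4}$ is regularly varying with index at most $-1$. By \eqref{llt}, $V(2n)-V(n)=o(V(n))$. If $d\ge3$, then \eqref{mono} gives $V(2n)-V(n)\le Cn^3u_n^2\le CV(n)/\log n$. In both cases the monotone function $V$ is slowly varying.

Suppose now that $V$ is slowly varying. Since $n^3u_n^2\le CV(n)$, the function $\HH$ is bounded. By \eqref{holder} with $a=2$, \eqref{mono} and Cauchy--Schwarz, for any $\eps\in(0,1)$,
\begin{align*}
\|J_{n,n}\|_2&\le Ch_2\le C\sum_{k\le n}(k+1)p_k\\
&\le C\sqrt{(\eps n+1)V(n)}+C\sqrt{n\big(V(n)-V([\eps n])\big)} .
\end{align*}
Hence $\|J_{n,n}\|_2=o(\theta_n)=o(\sigma_n)$, where $\sigma_n^2=\Var R_n\asymp\theta_n^2$.

Cut $(0,m]$ into a fixed number $j$ of nearly equal blocks. Then $\ol R_m$ differs by $o(\sigma_m)$ in $L^2$ from the sum of the centered ranges of the blocks. These are independent, and their $L^2$ and $L^3$ norms are all comparable, by Theorem \ref{T2} and \eqref{Rr}. By the Berry--Esseen theorem, their standardized sum is within $C/\sqrt j$ of a standard normal variable $\xi$ in Kolmogorov distance. Letting $m\to\infty$ and then $j\to\infty$ shows that $\ol R_m/\sigma_m\to\xi$ in law.

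For fixed $j$, the variable $R_{jm}$ is a sum of $j$ independent copies of $R_m$, up to $o(\sigma_m)$ in $L^2$. Therefore
\[
\P\big(R_{jm}\ge j(\rho_m+t\sigma_m)\big)\to\P(\xi\ge t\sqrt j\,).
\]
The numbers $\lambda_m=m\psi((\rho_m+t\sigma_m)/m)$ are bounded for large $m$, by Lemma \ref{order}. As in (a), Theorem \ref{T1} gives
\[
\limsup_{m\to\infty}\big|\lambda_m+j^{-1}\log\P(\xi\ge t\sqrt j\,)\big|\le Cj^{-1/2}(\log j)^{3/2},\qquad j\ge2 .
\]
So $\lambda_m\to t^2/2$. Another application of Theorem \ref{T1} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Let $m=[n/b_n]$ and let $\Gamma$ be the covariance matrix of $X_1$. Here $\HH(m)\sim\HH(n)\asymp\log n$ and $v_m/m\asymp\HH(n)^{-2}$. By \cite[Theorem 6.9]{LR},
\[
\frac{\rho_n}n=\frac1{\HH(n)}+\frac{1+o(1)}{2\pi\sqrt{\det\Gamma}\,\HH(n)^2}.
\]
Since $(\HH(n)-\HH(m))^2\le C\log^2b_n=o(\HH(n))$, we get
\[
\frac{\rho_n}n+\frac{\HH(n)-\HH(m)}{\HH(n)^2}=\frac{\rho_m}m+o\Big(\frac{v_m}m\Big).
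\]
By \eqref{shift}, for each $\eps\in(0,1)$ this eventually lies between the values of $\rho_k/k$ at $k=[(1\pm\eps)m]$. Apply Theorem \ref{T3}(a) to these two sequences and let $\eps\to0$.
\end{proof}

\section{The law of the iterated logarithm}

\begin{proof}[Proof of Theorem \ref{T4}]
Fix $\eps\in(0,1)$. Throughout, $i$ is large.

\emph{Upper bound.} Let $n_i=[\exp(i^{1-\eps})]$ and $\ell_i=n_{i+1}-n_i\le Ci^{-\eps}n_i$. Define $y_i$ by $n_i\psi(y_i)=(1+\eps)\log i$. We apply Theorem \ref{T1}, then \eqref{Z} with a fixed $r>7/\eps$, and then the Borel--Cantelli lemma. Almost surely, for all large $i$,
\[
R_{n_i}<n_iy_i,\qquad Z_{\ell_i,n_i}\le\theta_{n_i}/\log i .
\]
By \eqref{mean} and Lemma \ref{order}, $q_{n_i}\le x_{n_i}(1)\le y_i$. So for $n_i\le n\le n_{i+1}$,
\[
R_n\le R_{n_i}+(n-n_i)q_{n_i}+Z_{\ell_i,n_i}\le n\big(y_i+w_{n_i}/\log i\big).
\]
By \eqref{lip}, $n_i\psi(R_n/n)\le(1+\eps)\log i+C$. Since $n\sim n_i$ and $\log\log n\sim(1-\eps)\log i$, the upper limit in the theorem is at most $(1+\eps)/(1-\eps)$.

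\emph{Lower bound.} Now let $n_i=[\exp(i^{1+\eps})]$, and define $y_i$ by $n_i\psi(y_i)=(1-\eps)\log i$. The events
\[
\big\{R((n_{i-1},n_i])\ge(n_i-n_{i-1})y_i\big\}
\]
are independent. By Theorem \ref{T1} their probabilities have infinite sum, so infinitely many of them occur. On the $i$th event, adding the sites visited only during $(0,n_{i-1}]$ gives
\[
R_{n_i}\ge n_iy_i-n_{i-1}(y_i-q_{n_i})-Z_{n_{i-1},n_i}.
\]
We have $n_{i-1}/n_i\le2\exp(-i^\eps)$, and $y_i-q_{n_i}\le Cw_{n_i}\log i$ by \eqref{chernoff}. By \eqref{Z} and Borel--Cantelli, the two subtracted terms eventually total at most $\theta_{n_i}/\log i$. Then \eqref{lip} gives $n_i\psi(R_{n_i}/n_i)\ge(1-\eps)\log i-C$ infinitely often. So the upper limit is at least $(1-\eps)/(1+\eps)$.

Letting $\eps\to0$ along a sequence proves the theorem.
\end{proof}

\end{document}
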